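\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{An Exact Long-Wave Model of the Spacetime Foam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The macroscopic electrodynamics of a stationary random spacetime foam is derived from the Maxwell equations, without assuming that the handles are thin or dilute. There are two possibilities, and topology decides between them. A gas of wormholes is a dielectric with a frozen polarization. For vacuum wormholes its permittivity and permeability are equal at any density, and explicit two-sided bounds for them are found. In a foam with a larger cup product the trapped fluxes propagate. All long-wave equations of static periodic vacuum foams are determined, and it is shown that one such foam gives exactly a Maxwell field and a massless Dirac field with a common light cone.
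\end{abstract}

\maketitle

\section{Introduction}

Wheeler's spacetime foam \cite{wheeler} is a space which looks smooth at large distances and is crowded with handles at short ones (see Ref.~\cite{carlip} for a review). Even if this geometry is classical and given, it is hard to say what a macroscopic observer sees. A handle is not a small perturbation of flat space, and at finite density each handle lies in the field of all the others.

In Ref.~\cite{dzh} Dzhunushaliev proposed that the foam acts as a dielectric and can be described by a spinor field. The spinor and its Lagrangian are postulated there, and the dielectric picture is read off from the resulting equation
\begin{equation}
\nabla_\nu\left(F^{\mu\nu}+\tilde F^{\mu\nu}\right)=0 ,
\label{source}
\end{equation}
where $\tilde F$ is a polarization tensor (see also Ref.~\cite{dzh2}). The microscopic calculations known to us concern thin or dilute handles. In Ref.~\cite{khruslov} the Maxwell equations are homogenized on copies of $\R^3$ with tubes of vanishing thickness. In Ref.~\cite{bk} the photon dispersion in a rarefied gas of defects is calculated in the dipole approximation. Scalar fields are treated in Refs.~\cite{kirillov,post}.

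Here we derive both the dielectric and a spinor field from the Maxwell equations on a fixed foam of arbitrary density. The results are the following:
\begin{enumerate}
\item[A.] The long-wave limit exists for every statistically homogeneous foam. It is a first-order system whose spatial part is a cup product.
\item[B.] If the foam is made of bodies of any topology attached to $\R^3$ along spheres, the limit is a dielectric with a time-independent spontaneous polarization.
\item[C.] If such a foam is empty of optical matter, the limit is Eq.~(\ref{source}) in a renormalized metric. In particular $\varepsilon=\mu$, and there is no birefringence even in an anisotropic foam.
\item[D.] For spherical wormholes $\varepsilon$ obeys explicit bounds which agree to first order in the density. They correct two values given in Ref.~\cite{bk}.
\item[E.] The long-wave equations of static periodic vacuum foams can be listed completely. The list contains the free Maxwell and Dirac equations together.
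\end{enumerate}

The method of correctors used for A is standard in $\R^d$ \cite{jko}; for differential forms see Ref.~\cite{dario}. The relation between cup products and the small spectrum of abelian coverings goes back to Ref.~\cite{lott}. The closest analogue of E is Ref.~\cite{shin}, where interlocking metal networks in flat space are shown to carry multicomponent effective fields. Spinors have also been related to topology by quantum mechanisms \cite{friedman,smolin}, which differ from the classical one found here.

\section{Model of the foam}
\label{model}

A realization $\omega\in\Omega$ of the foam consists of three objects. The first is an oriented 3-manifold $\Sigma$ with a smooth reference metric. The second is a proper, locally Lipschitz map $x:\Sigma\to\R^3$, which gives the macroscopic position of a point. We put $\theta^i=dx^i$ and assume $|\theta^i|\le \text{const}$.

The third is a constitutive law. Let $U=(E,H)$ be a pair of 1-forms and $W=(D,B)$ a pair of 2-forms, and write $U\wedge W=E\wedge D+H\wedge B$. The Maxwell evolution equations are
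\begin{equation}
\partial_t W=J\,dU,\qquad W=CU,\qquad J(E,H)=(H,-E).
\label{maxwell}
\end{equation}
Here $C$ is a measurable, time-independent, pointwise linear map such that $V\wedge CU$ is symmetric, bounded and uniformly positive. All constants are non-random.

The main example is the \textit{vacuum law} of a stationary metric. Up to a conformal factor this metric is $ds^2=(dt-\zeta)^2-\gamma$, where $\gamma$ is a metric and $\zeta$ a 1-form on $\Sigma$. Then \cite{plebanski}
\begin{equation}
D=*_\gamma E-\zeta\wedge H,\qquad B=*_\gamma H+\zeta\wedge E .
\label{vacuum}
\end{equation}
This law is positive when $|\zeta|_\gamma<1$, and it satisfies $CJ=JC$. A general $C$ also allows a Kaluza-Klein scalar which is bounded above and below. Horizons are excluded.

We suppose that $\R^3$ acts on $\Omega$ ergodically by measure-preserving maps $\tau_y$. This action lifts to orientation-preserving isometries $T_y:\Sigma_\omega\to\Sigma_{\tau_y\omega}$ which preserve $C$ and satisfy $x\circ T_y=x+y$. All objects, including a countable atlas, depend measurably on $\omega$. A random form is called \textit{homogeneous} if it is invariant under the $T_y$.

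For a homogeneous 3-form $\nu$ the measure $A\mapsto\Ex\int_{x^{-1}(A)}\nu$ is translation invariant. If it is locally finite, it defines a mean value $\langle\nu\rangle$ by
\begin{equation}
\Ex\int_\Sigma g(x)\,\nu=\langle\nu\rangle\int g(y)\,d^3y .
\label{mean}
\end{equation}
The mean ergodic theorem gives, for $g\in C_c(\R^3)$,
\begin{equation}
\ell^3\int_\Sigma g(\ell x)\,\nu\ \longrightarrow\ \langle\nu\rangle\int g\,d^3y
\quad\text{in } L^1(\Omega)\quad\text{as } \ell\to0 .
\label{ergodic}
\end{equation}
We assume that the mean volume is finite and that the foam covers space once, $\langle\theta^1\wedge\theta^2\wedge\theta^3\rangle=1$. The macroscopic values of a homogeneous 1-form $\alpha$ and 2-form $D$ are
\begin{equation}
\bar\alpha_i=\tfrac12\epsilon_{ijk}\langle\alpha\wedge\theta^j\wedge\theta^k\rangle,
\qquad
\bar D^i=\langle\theta^i\wedge D\rangle .
\label{bars}
\end{equation}
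Two classes of foams will be used.

\textit{The gas of wormholes.} Remove from $\R^3$ a locally finite family of balls $B_n$ which remain disjoint when enlarged by a fixed factor $\kappa>1$. Divide the balls into finite groups, and attach to the boundary spheres of each group a compact oriented 3-manifold $N_j$, called a body. Outside the bodies $x$ is the identity, and the reference metric is uniformly equivalent to the Euclidean one. The sets $x(N_j)$ have uniformly bounded diameters. An ordinary wormhole has $N_j=S^2\times[0,1]$, but any topology is allowed.

\textit{The periodic foam.} Let $X$ be a closed, connected, oriented 3-manifold with a smooth map of degree one to $\R^3/\Z^3$. Let $\Sigma$ be the corresponding $\Z^3$ covering and $x$ the lifted map, with a uniformly distributed shift. Homogeneous forms are then simply forms on $X$, and $\langle\nu\rangle=\int_X\nu$.

\section{An effective equation for the foam}
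\label{effective}

Let $\cH$ be the Hilbert space of homogeneous pairs of 1-forms with the product $(V,U)=\langle V\wedge CU\rangle$. Let $\cZ\subset\cH$ be the subspace of closed pairs and $\Pi$ the orthogonal projector on it. We introduce
\begin{equation}
L=C^{-1}Jd,\qquad L_iU=C^{-1}J(\theta^i\wedge U),\qquad K_i=\Pi L_i\Pi .
\end{equation}
For $U,V\in\cZ$ we have
\begin{equation}
(V,K_iU)=\langle V_E\wedge\theta^i\wedge U_H-V_H\wedge\theta^i\wedge U_E\rangle ,
\label{cup}
\end{equation}
so the $K_i$ are bounded and self-adjoint. The right-hand side does not contain $C$.

Let $\ell$ be the ratio of the foam scale to the macroscopic scale. A slowly modulated field is defined by $I_\ell(gS)=g(\ell x)S$, where $g$ is a function on $\R^3$ and $S\in\cH$. By Eq.~(\ref{mean}), $I_\ell$ extends to an isometry from $L^2(\R^3;\cH)$ to random fields with the norm $\|U\|_\ell^2=\ell^3\,\Ex\int_\Sigma U\wedge CU$. In macroscopic time, and with a source $f\in L^1([0,T];L^2(\R^3;\cH))$, Eq.~(\ref{maxwell}) reads
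\begin{equation}
\partial_tU^\ell=\ell^{-1}LU^\ell+I_\ell f .
\label{micro}
\end{equation}

\textbf{A.} \textit{Suppose that $\|U^\ell(0)-I_\ell u_0\|_\ell\to0$ with $u_0\in L^2(\R^3;\cH)$, and let $u(t,y)\in\cZ$ solve}
\begin{equation}
\partial_tu=K_i\partial_iu+\Pi f,\qquad u(0)=\Pi u_0 .
\label{macro}
\end{equation}
\textit{If $u_0=\Pi u_0$, then $\sup_{0\le t\le T}\|U^\ell-I_\ell u\|_\ell\to0$. For any $u_0$ and $\chi\in C_c^\infty(0,T)$ we have $\|\int\chi\,(U^\ell-I_\ell u)\,dt\|_\ell\to0$. For a periodic foam with $f=0$, $u_0\in H^2(\R^3;\cZ)$ and $U^\ell(0)=I_\ell u_0$, the error is at most $c\,\ell\,(1+T)\|u_0\|_{H^2}$.}

We begin with two properties of $L$. First, in each realization $L$ is skew-adjoint on the domain $\{U\in L^2:\ dU\in L^2\}$. Indeed, by the Stokes theorem its restriction to smooth compactly supported pairs has the adjoint $-L$. These pairs are dense in the graph norm, as one sees by cutting off with $g(x/R)$, $R\to\infty$, and mollifying. Thus the free evolution in Eq.~(\ref{micro}) preserves the norm. The same is true for Eq.~(\ref{macro}), by the Fourier transform.

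Second, \textit{every element of $\cZ^\perp$ is a limit of fields $LS$ with $S,LS\in\cH$}. To see this, let $V\in\cH$ be orthogonal to all such $LS$. Take a smooth random pair $\phi$ supported over a fixed ball of $\R^3$, with $\int(|\phi|^2+|d\phi|^2)$ bounded in $\omega$, and put
\begin{equation}
S_\omega=\int T_y^*\phi_{\tau_y\omega}\,d^3y .
\end{equation}
This pair is homogeneous. At each point only the $y$ in a ball of fixed volume contribute, so $S,LS\in\cH$ by the Cauchy-Schwarz inequality. For a test function $g$ with $\int g=1$, invariance gives
\begin{equation}
0=\langle V\wedge JdS\rangle=\int d^3y\ \Ex\int_\Sigma g(x-y)\,V\wedge Jd\phi=\Ex\int_\Sigma V\wedge Jd\phi .
\end{equation}
Now let $\phi$ run over a countable dense family of test pairs in the charts, multiplied by indicators of events. It follows that $dV=0$ almost surely, i.e.\ $V\in\cZ$, which proves the property.

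Let $u_0=\Pi u_0$. Since both evolutions preserve the norm, we may assume that $u_0$ and $f$ are smooth, with all derivatives in $L^2$. The Leibniz rule gives
\begin{equation}
LI_\ell v=I_\ell\left(Lv+\ell L_i\partial_iv\right)
\label{leibniz}
\end{equation}
for finite sums $v=\sum g_aS_a$, and by closure whenever $v$, $Lv$ and $\partial_iv$ are square integrable. The field $r=(1-\Pi)(L_i\partial_iu+f)$ takes values in $\cZ^\perp$. Hence for any $\delta>0$ there is a finite sum $s=\sum g_a(t,y)S_a$, with smooth compactly supported $g_a$, such that $\int_0^T\|r+Ls\|\,dt\le\delta$. Using $Lu=0$ and $\partial_tu-L_i\partial_iu=f-r$ we find
\begin{equation}
\left(\partial_t-\ell^{-1}L\right)I_\ell(u+\ell s)=I_\ell\left[f-(r+Ls)+\ell(\partial_t-L_i\partial_i)s\right].
\end{equation}
The Duhamel formula now gives
\begin{equation}
\sup_t\|U^\ell-I_\ell u\|_\ell\le\|U^\ell(0)-I_\ell u_0\|_\ell+\delta
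+\ell\left(2\sup_t\|s\|+\int_0^T\|(\partial_t-L_i\partial_i)s\|\,dt\right).
\label{error}
\end{equation}
Letting $\ell\to0$ and then $\delta\to0$ we obtain the first assertion.

For general $u_0$ it remains to consider the free evolution of $(1-\Pi)u_0$. Up to an arbitrarily small error this field equals $Ls$, with a time-independent finite sum $s$. By Eq.~(\ref{leibniz}), $I_\ell Ls=LI_\ell s+O(\ell)$, and
\begin{equation}
\int\chi\,e^{tL/\ell}LI_\ell s\,dt=-\ell\int\chi'\,e^{tL/\ell}I_\ell s\,dt=O(\ell).
\end{equation}
This is the second assertion.

Finally, on a compact $X$ the operator $d$ has closed range, so $L$ has a bounded right inverse on $\cZ^\perp$. We can then take $s=-L^{-1}r$ and $\delta=0$ in Eq.~(\ref{error}). Since Eq.~(\ref{macro}) preserves the $H^2$ norm, the third assertion follows.

The fields $\bar u$ and $\overline{Cu}$ defined by Eq.~(\ref{bars}) are what a macroscopic observer measures. For example, the functional $\ell^3\int g(\ell x)\,\theta^i\wedge D^\ell$ is bounded in $L^1(\Omega)$ by $c\|U^\ell\|_\ell$. By A and Eq.~(\ref{ergodic}) it therefore tends to $\int g\bar D^i\,d^3y$ (after time averaging if $u_0\ne\Pi u_0$).

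\section{The gas of wormholes as a dielectric}
\label{dielectric}

We now show that in a gas of wormholes the bodies drop out of the cup product. For any closed, homogeneous, square integrable 1-forms $\alpha,\beta$,
\begin{equation}
\langle\alpha\wedge\theta^i\wedge\beta\rangle=\epsilon_{jik}\,\bar\alpha_j\bar\beta_k .
\label{factor}
\end{equation}
The forms may have arbitrary periods around the handles.

The shell between $B_n$ and its enlargement is simply connected. So $\alpha=d\varphi_n$ there, and we choose $\varphi_n$ with zero average. Extend $\varphi_n$ into $B_n$ by a fixed linear extension operator, rescaled to this ball. By the Poincar\'e inequality the $L^2$ norm of $d\varphi_n$ in the ball is bounded by a fixed multiple of its norm in the shell. We obtain a closed, homogeneous, square integrable form $\alpha^\circ$ on $\R^3$, equal to $\alpha$ outside the balls. We call any form with these properties a filling of $\alpha$.

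Let $\eta$ equal one on $N_j$ and on its balls, and fall to zero across the adjacent shells. For any fillings,
\begin{equation}
\int_\Sigma\alpha\wedge d(\eta x^i)\wedge\beta=0=\int_{\R^3}\alpha^\circ\wedge d(\eta y^i)\wedge\beta^\circ .
\end{equation}
The two integrands coincide in the shells. Subtracting, we get
\begin{equation}
\int_{N_j}\alpha\wedge\theta^i\wedge\beta=\sum_{B_n\text{ of }N_j}\int_{B_n}\alpha^\circ\wedge dy^i\wedge\beta^\circ .
\end{equation}
Now use Eq.~(\ref{mean}) with the weight $\ell^3g(\ell x)$. The function $g(\ell x)$ varies by $O(\ell)$ over a body and its balls, so the limit $\ell\to0$ gives
\begin{equation}
\langle\alpha\wedge\theta^i\wedge\beta\rangle=\langle\alpha^\circ\wedge dy^i\wedge\beta^\circ\rangle_{\R^3}.
\label{fill}
\end{equation}
Taking $\beta=\theta^k$ and $\beta^\circ=dy^k$, we see that $\bar\alpha$ is the ordinary mean of $\alpha^\circ$. In an ergodic medium on $\R^3$, the curl-free field $\alpha^\circ-\bar\alpha$ of zero mean is a mean-square limit of gradients $d\varphi$ of homogeneous functions (Ref.~\cite{jko}, Ch.~7). The form $d\varphi\wedge dy^i\wedge\beta^\circ$ is the differential of a homogeneous form and has zero mean. Hence $\alpha^\circ$ can be replaced by $\bar\alpha$ in Eq.~(\ref{fill}), and Eq.~(\ref{factor}) is proved.

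Let $m:\cZ\to\R^6$ be the map $mU=\bar U$. For $w\in\R^6$ the pair $\theta_w=(w_E\cdot\theta,\,w_H\cdot\theta)$ satisfies $m\theta_w=w$, so $m$ is onto. Put $C_*=(mm^*)^{-1}$ and $U_w=m^*C_*w$. Then $U_w$ has mean $w$ and is orthogonal to $\ker m$, and therefore
\begin{equation}
w\cdot C_*w=\min\left\{\langle U\wedge CU\rangle:\ U\in\cZ,\ \bar U=w\right\}.
\label{variational}
\end{equation}
A macroscopic current $j(t,y)$ is represented by $f=-C^{-1}(\frac12\epsilon_{ikl}\,j^i\theta^k\wedge\theta^l,\,0)$.

\textbf{B.} \textit{For a gas of wormholes of any density the macroscopic fields satisfy}
\begin{equation}
\partial_t\bar D=\curl\bar H-j,\qquad
\partial_t\bar B=-\curl\bar E,\qquad
(\bar D,\bar B)=C_*(\bar E,\bar H)+(P,M),
\label{medium}
\end{equation}
\textit{where $P$ and $M$ do not depend on time. No other long-wave field propagates.}

Indeed, Eqs.~(\ref{cup}) and (\ref{factor}) say that $K_i=m^*\Gamma_im$, where $\Gamma_i\partial_i(E,H)=(\curl H,-\curl E)$. Also $\Pi f=-m^*(j,0)$ by Eq.~(\ref{bars}). Write $u=U_{\bar u}+u_\perp$ with $u_\perp\in\ker m$. Then Eq.~(\ref{macro}) splits into
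\begin{equation}
C_*\partial_t\bar u=\Gamma_i\partial_i\bar u-(j,0),\qquad \partial_tu_\perp=0 .
\end{equation}
Moreover $w\cdot(\bar D,\bar B)=(\theta_w,u)=w\cdot C_*\bar u+(\theta_w,u_\perp)$. This gives Eq.~(\ref{medium}) with
\begin{equation}
w\cdot(P,M)=(\theta_w,u_\perp)=\langle(\theta_w-U_w)\wedge Cu\rangle .
\label{polar}
\end{equation}
If the initial fields satisfy $dD^\ell=dB^\ell=0$, testing with $g(\ell x)$ gives $\operatorname{div}\bar D=\operatorname{div}\bar B=0$. For $j=0$ these constraints are preserved.

To see the meaning of Eq.~(\ref{polar}), take a periodic gas of ordinary wormholes and a closed $Cu$. Let $q_j,Q_j$ be the electric and magnetic fluxes through the $j$th throat of the cell. Let $\Lambda_j$ be a loop in $\Sigma$ passing once through this throat only. The form $\theta_w-U_w$ has zero mean, so its only periods are those around the handles. Poincar\'e duality then gives
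\begin{equation}
w\cdot(P,M)=-\sum_j\Big(\oint_{\Lambda_j}U_w\Big)\cdot(q_j,Q_j).
\end{equation}
Each wormhole is thus a dipole, as proposed in Ref.~\cite{dzh}, and its exact arm is a period of $U_w$. The moment is frozen because the trapped flux is conserved \cite{mw}.

\textbf{C.} \textit{If $C$ is a vacuum law, then $C_*$ is the vacuum law of a constant Lorentzian metric $g_*$. In the absence of free charges, Eq.~(\ref{medium}) becomes $dF=0$ together with Eq.~(\ref{source}) in this metric, with $\partial_t\tilde F=0$.}

Since $CJ=JC$, the map $J$ is an isometry of $\cZ$, and it commutes with $m$. Hence $C_*J=JC_*$. A positive symmetric matrix commuting with $J$ has the form
\begin{equation}
C_*(E,H)=(\varepsilon E-\zeta_*\times H,\ \varepsilon H+\zeta_*\times E),
\end{equation}
with a symmetric positive $\varepsilon$ and a vector $\zeta_*$. This is the law (\ref{vacuum}) for
\begin{equation}
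ds_*^2=(dt-\zeta_*\cdot dy)^2-\det\varepsilon\;(\varepsilon^{-1})_{ik}\,dy^idy^k .
\label{metric}
\end{equation}
(The algebraic passage from a duality-invariant law to a metric is well known \cite{hehl}.) Let $\star$ be the Hodge operator of $g_*$, with the sign chosen so that the vacuum law reads $D-H\wedge dt=\star(E\wedge dt+B)$. Put $F=\bar E\wedge dt+\bar B$ and regard $P,M$ as spatial 2-forms. Then
\begin{equation}
\bar D-\bar H\wedge dt=\star(F+\tilde F),\qquad \tilde F=\star^{-1}P-M ,
\end{equation}
and the macroscopic equations are $dF=0$ and $d\star(F+\tilde F)=0$. This proves C. In particular both polarizations travel on the single light cone of Eq.~(\ref{metric}).

\section{Permittivity of a gas of spherical wormholes}
\label{spherical}

Let us take the simplest individual wormhole. Two balls of radius $a$ with centres $c^\pm$ are removed from flat space, and $c^++y$ is identified with $c^-+Oy$ for $|y|=a$. Here $O$ is orthogonal, and orientability requires $\det O=-1$. We use the vacuum law of $ds^2=dt^2-dl^2$, so that $\zeta_*=0$ and $\mu=\varepsilon$.

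The data $a$, $O$, $c^\pm$ may vary from one wormhole to another with any ergodic distribution. The radii are bounded above and below, and the separations $|c^+-c^-|$ are bounded. Suppose that, for some $\lambda<1$, the concentric balls of radii $b=a\lambda^{-1/3}$ are disjoint. This is a gas in the sense of section~\ref{model}: the body is the part of the wormhole inside the two spheres of radius $\sqrt{ab}$.

Let $v\le\lambda$ be the volume fraction of the removed balls. Let $p$ be the average of the matrix $\frac14(2-O-O^T)$ over the wormholes, with weight $a^3$.

\textbf{D.} \textit{As symmetric matrices,}
\begin{equation}
\varepsilon\le1+3v\left[\frac{p}{1-\lambda}-\frac{1-p}{2+\lambda}\right],\qquad
\varepsilon^{-1}\le1-3v\left[\frac{p}{1+2\lambda}-\frac{1-p}{2(1-\lambda)}\right].
\label{bounds}
\end{equation}

We adapt the coated spheres of Ref.~\cite{hs}. In the shell $a<r=|y|<b$ put
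\begin{equation}
\varphi_D=\frac{1-a^3/r^3}{1-\lambda},\quad
\varphi_N=\frac{2+a^3/r^3}{2+\lambda},\quad
e_D=\frac{1+2\lambda}{1-\lambda},\quad
e_N=\frac{2(1-\lambda)}{2+\lambda}.
\end{equation}
For $w\in\R^3$ the functions $(w\cdot y)\varphi_{D,N}$ are harmonic. At $r=a$ the first vanishes and the second has zero normal derivative. At $r=b$ they equal $w\cdot y$ and have normal derivatives $e_{D,N}\,w\cdot y/b$. Their Dirichlet integrals are therefore $\frac{4\pi}{3}b^3e_{D,N}|w|^2$.

With $w_\pm=\frac12(w\pm O^Tw)$, define a potential in the two shells of a wormhole by
\begin{equation}
\varphi(c^++y)=(w_+\cdot y)\varphi_N+(w_-\cdot y)\varphi_D,\qquad
\varphi(c^-+Oy)=(w_+\cdot y)\varphi_N-(w_-\cdot y)\varphi_D .
\label{trial}
\end{equation}
This function and its normal flux are continuous through the throat. On each outer sphere it equals $w\cdot x$ up to a constant. Hence $d\varphi$, continued by $w\cdot dx$, is a closed homogeneous form. Its filling differs from $w\cdot dy$ by gradients of functions supported in the large balls, so its mean is $w$.

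The cross terms of the two shells cancel, and the energy in a wormhole is $\frac{8\pi}{3}b^3(e_N|w_+|^2+e_D|w_-|^2)$. We have $|w_+|^2+|w_-|^2=|w|^2$, the average of $|w_-|^2$ is $w\cdot pw$, and the large balls occupy the fraction $v/\lambda$. So Eq.~(\ref{variational}) gives
\begin{equation}
\varepsilon\le1+\frac v\lambda\left[(e_D-1)p+(e_N-1)(1-p)\right],
\label{upper}
\end{equation}
which is the first bound.

For the second bound, replace $\varphi_{D,N}$ by $\varphi_{D,N}/e_{D,N}$ in Eq.~(\ref{trial}) and put $D=*d\varphi$. On the outer spheres its normal component is that of $D_0=\frac12\epsilon_{ijk}w^i\theta^j\wedge\theta^k$. Thus $D$, continued by $D_0$, is closed. The difference $D-D_0$ is a sum of closed forms supported in regions $S^2\times[0,1]$, where every closed 1-form is exact. Consequently $\langle\alpha\wedge D\rangle=\langle\alpha\wedge D_0\rangle=\bar\alpha\cdot w$ for every closed homogeneous $\alpha$, and
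\begin{equation}
\langle D\wedge*D\rangle\ge2\,\bar\alpha\cdot w-\langle\alpha\wedge*\alpha\rangle .
\end{equation}
For the minimizer with $\bar\alpha=\varepsilon^{-1}w$ the right-hand side is $w\cdot\varepsilon^{-1}w$. The left-hand side is the quadratic form on the right of Eq.~(\ref{upper}), with $e_{D,N}$ replaced by $1/e_{D,N}$. This proves D.

Since $(1-Y)^{-1}\ge1+Y$ for a symmetric matrix $Y<1$, the bounds imply, for $\lambda\le\frac12$,
\begin{equation}
\varepsilon=\mu=1+\tfrac32v\,(3p-1)+O(v\lambda).
\end{equation}
The matrix $-O$ is a rotation through some angle $\vartheta$, and $\operatorname{tr}p=2+\overline{\cos\vartheta}$, where the bar is the same weighted average. The refractive index of an isotropic gas is therefore
\begin{equation}
\varepsilon=\mu=1+\tfrac32v\left(1+\overline{\cos\vartheta}\right)+O(v\lambda).
\label{index}
\end{equation}
The distance $d$ between the mouths does not appear. This is unlike the Newtonian potential, whose response contains a term of order $nad^2$, where $n$ is the number density \cite{kirillov}. That term comes from flux induced through the throat, which the Maxwell equations forbid.

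Let us compare with Ref.~\cite{bk}. For a single sphere with antipodal points identified, the trial function $(w\cdot y)\varphi_D$ gives the bounds (\ref{bounds}) with $p=1$. The proof is unchanged, because closed 1-forms on $\R P^3$ minus a ball are exact. To first order $\varepsilon=\mu=1+4\pi na^3$. Eq.~(2.12) of Ref.~\cite{bk} has the same $\varepsilon$ but $\mu=1-2\pi na^3$. The reason is that its conditions (2.11) give the normal components of $E$ and $B$ opposite parities. For a Maxwell 2-form on the glued oriented manifold both components are odd.

For randomly oriented wormholes glued by a mirror reflection, Eq.~(2.17) of Ref.~\cite{bk} gives a squared light velocity $1-\frac{20\pi}{3}na^3$. In this case $\vartheta=\pi$, and Eq.~(\ref{index}) shows that the term of first order vanishes.

\section{Periodic foam and spinor fields}
\label{spinor}

By B, the electromagnetic field in a gas of wormholes cannot produce a propagating spinor. We now drop the assumption that the bodies are attached along spheres, and consider any periodic foam with a static vacuum law ($\zeta=0$).

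The map $\alpha\mapsto\bar\alpha$ sends $H^1(X;\Z)$ onto $\Z^3$. Choose an integer basis $h_1,\dots,h_{3+N}$ in which $h_i=[\theta^i]$ for $i\le3$ and the other classes have zero mean. By Eq.~(\ref{bars}) the matrices $\int_Xh_a\wedge\theta^i\wedge h_b$ are block diagonal. The first block is $\epsilon_{aib}$, and the second is an integer antisymmetric $N\times N$ matrix $A_i$. Let $G$ be the Gram matrix of the harmonic representatives of the $h_a$.

By Eq.~(\ref{cup}) the $K_i$ annihilate exact forms. The exact part of $u$ is therefore static, and it vanishes when there are no microscopic charges. For the harmonic part write $E+iH=\Psi^ah_a$. Then Eq.~(\ref{macro}) without sources becomes
\begin{equation}
iG\,\partial_t\Psi=\begin{pmatrix}\curl&0\\0&A_i\partial_i\end{pmatrix}\Psi,\qquad \Psi\in\mathbb{C}^{3+N}.
\label{system}
\end{equation}
The components of $G\Psi$ are the fluxes of $D+iB$ through the 2-cycles dual to the $h_a$. Thus the $N$ internal fluxes are frozen for all solutions if and only if all $A_i$ vanish. The number of propagating polarizations with wave vector $k\neq0$ is $2+\operatorname{rank}(k_iA_i)$, whatever the metric.

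\textbf{E.} \textit{For every $N$, every triple of integer antisymmetric $N\times N$ matrices $A_i$, and every real symmetric positive definite $G$, there is a smooth static periodic vacuum foam whose long-wave equation is Eq.~(\ref{system}).}

We first choose the topology. By Sullivan's theorem \cite{sullivan}, every alternating integer trilinear form on $\Z^{3+N}$ is the triple cup product on $H^1(X;\Z)$ of a closed, connected, oriented 3-manifold $X$. Take the form whose only independent nonzero values are
\begin{equation}
\int_Xh_1\wedge h_2\wedge h_3=1,\qquad
\int_Xh_a\wedge h_i\wedge h_b=(A_i)_{ab}\quad(i\le3<a,b).
\end{equation}
Integrating closed forms $\theta^i$ in the classes $h_i$ gives a map $X\to\R^3/\Z^3$ of degree one.

It remains to find a metric on $X$ whose Gram matrix is exactly $G$. We concentrate the energy in tubes and remove the error by a fixed point argument, as is done for eigenvalues in Ref.~\cite{cdv}.

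For an integer 1-cycle $z\in\Z^{3+N}$, let $z^2$ denote the quadratic form $\alpha\mapsto(\oint_z\alpha)^2$ on $H^1(X;\R)$. Let $Z_0$ consist of the basis vectors and their pairwise sums. The squares of these vectors are a basis of the quadratic forms. For small $c_0>0$ the form $G-c_0\sum_{Z_0}z^2$ is positive, so it is a sum of squares of real vectors. Replace these by nearby rational vectors, and absorb the small error in the coefficients $c_0$. After clearing denominators we have
\begin{equation}
G=\sum_{z\in Z}c_z\,z^2,\qquad c_z>0,
\end{equation}
with a finite set $Z\supset Z_0$ of integer cycles.

Represent these cycles by disjoint embedded circles. They have disjoint tubular neighbourhoods $(\R/\Z)\times D^2$, with coordinates $(\tau,y')$. Let $\rho(y')\ge0$ be smooth and compactly supported, with integral one. Take parameters $\xi_z$, $z\in Z_0$, in the cube $|\xi_z|\le\frac12\min c_z$, and put $\xi_z=0$ for the other $z$. For $\delta>0$ define
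\begin{equation}
\mathcal{E}_\xi(\alpha)=\delta\int_X|\alpha|^2\,d\text{vol}
+\sum_{z\in Z}(c_z+\xi_z)\int_{\text{tube }z}\rho(y')\,\alpha(\partial_\tau)^2\,d\tau\,d^2y' ,
\label{energy}
\end{equation}
where the first term uses the reference metric. The integrand has the form $\sigma^{ik}\alpha_i\alpha_k$, with a smooth positive tensor density $\sigma$. Hence $\mathcal{E}_\xi(\alpha)=\int\alpha\wedge*_\gamma\alpha$ for the metric $\gamma=(\det\sigma)\,\sigma^{-1}$. Its Gram form $G(\xi)$ is the minimum of $\mathcal{E}_\xi$ in each cohomology class. For fixed $\delta$ it is continuous in $\xi$, because nearby values of $\xi$ give functionals whose ratio is uniformly close to one.

For a closed $\alpha$, each tube integral is at least $(\oint_z\alpha)^2$ by the Cauchy-Schwarz inequality. On the other hand $\alpha-(\oint_z\alpha)\,d\tau$ is exact in the tube. Subtracting the differential of a cut-off primitive, we get a representative equal to $(\oint_z\alpha)\,d\tau$ on the support of $\rho$ in every tube. It can be chosen linear in the class and independent of $\xi$ and $\delta$. Therefore
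\begin{equation}
0\le G(\xi)-G-\sum_{z\in Z_0}\xi_z\,z^2\le\delta\,G_1 ,
\end{equation}
with a fixed quadratic form $G_1$.

Write the middle expression as $\sum_{Z_0}R_z(\xi)z^2$. The map $R$ is continuous, and $|R|\le c\delta$. For small $\delta$ the map $\xi\mapsto-R(\xi)$ sends the cube into itself, so by the Brouwer theorem it has a fixed point. At this point $G(\xi)=G$, and E is proved.

Now take $N=4$ and $G=1$. Let $A_1,A_2,A_3$ be the matrices of left multiplication by the three imaginary quaternion units on $\R^4$. They are integer and antisymmetric, and
\begin{equation}
A_iA_j=-\delta_{ij}+\epsilon_{ijk}A_k .
\end{equation}
The Hermitian matrices $iA_i$ obey the Pauli algebra, so in a suitable orthonormal basis of $\mathbb{C}^4$ we have $iA_i=\sigma_i\oplus\sigma_i$. The first block of Eq.~(\ref{system}) is the free Maxwell equation for $\bar E+i\bar H$. The second consists of two Weyl equations,
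\begin{equation}
(\partial_t+\sigma_i\partial_i)\psi_1=0,\qquad(\partial_t+\sigma_i\partial_i)\psi_2=0 .
\end{equation}
Since $\sigma_2\sigma_i^*\sigma_2=-\sigma_i$, the field $\sigma_2\psi_2^*$ obeys the Weyl equation of the opposite chirality. In the chiral representation we obtain
\begin{equation}
\gamma^\mu\partial_\mu\psi=0,\qquad
\psi=\begin{pmatrix}\sigma_2\psi_2^*\\ \psi_1\end{pmatrix}.
\end{equation}
Thus \textit{there is a foam on which the source-free Maxwell equations reduce to a Maxwell field and one massless Dirac field with the same light cone}. By A the error is $O(\ell)$.

The eight real components of $\psi$ are linear combinations of the electric and magnetic fluxes through four internal 2-cycles of the cell. The duality rotation $\Psi\to e^{i\alpha}\Psi$ acts on $\psi$ as a chiral rotation.

The number four is the smallest for which all internal fluxes propagate in every direction. Indeed, if $k_iA_i$ is invertible for all $k\ne0$, then $N$ is even and the Pfaffian of $k_iA_i$ has no zeros on the sphere. Its degree $N/2$ must then be even.

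\section{Conclusions}

We have derived the long-wave electrodynamics of a foam of arbitrary density and topology. For a gas of vacuum wormholes the equation (\ref{source}) proposed in Ref.~\cite{dzh} is exact in the long-wave limit, provided that the metric is renormalized and the polarization tensor is static.

This has consequences for observations. A gas of vacuum wormholes produces no birefringence at zeroth order in the ratio of its scale to the wavelength, however dense or anisotropic it is. Its effect on the velocity of light is governed by the volume of the mouths. It disappears for the minimalist wormholes of Ref.~\cite{smolin} ($a\to0$), and it vanishes to first order for isotropic mirror gluing. Limits on the foam scale inferred from the photon velocity therefore depend on how the mouths are glued.

The field has been treated as a classical test field on a stationary, orientable background without horizons. We have not imposed the Einstein equations or allowed the topology to change. The spinor is a commuting field, and its Lorentz symmetry belongs to the limit equations only. The Pauli coupling of Ref.~\cite{dzh} is nonlinear and cannot arise in this linear theory, so the connection with supergravity suggested there remains open.

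Within these limits the conclusion is that \textit{the cup product decides whether the foam is an ordinary dielectric or carries additional massless fields, and these fields can form a Dirac spinor}.

\end{document}
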